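\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\aet}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nr}{Nr}

\newtheorem{theorem}{Theorem}[section]
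\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\title{Cohomology of torsion of abelian varieties\\ over Lubin-Tate extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety with potential good reduction over a $p$-adic field $K$,
and let $L$ be the compositum of $K$ and a Lubin-Tate extension $k_{\pi}$.
Ozeki gave a condition on $\pi$ under which $A(L)_{\tor}$ is finite.
We determine, for every $\pi$, exactly in which degrees $j$ the group
$H^j(\Gal(L(A_{\tor})/L),A_{\tor})$ is finite for all $K$ and $A$.
In those degrees we bound its order uniformly for fixed $K$ and $\dim A$.
\end{abstract}

\section{Introduction}

Fix a prime $p$, and call a finite extension of $\Q_p$ a $p$-adic field.
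An abelian variety $A$ over a $p$-adic field $K$ has only finitely many torsion points over $K$
(Mattuck \cite{Ma}). If $A$ has potential good reduction, the same is true over
$K(\mu_{p^{\infty}})$ (Imai \cite{Im}).
Now let $k$ be a $p$-adic field of degree $d$ with residue field $\mathbb{F}_q$, and let
$k_{\pi}$ be the Lubin-Tate extension attached to a uniformizer $\pi$ of $k$.
Ozeki \cite[Theorem 1.1]{Oz1} extended Imai's theorem to $Kk_{\pi}$.
His hypothesis is that $\Nr_{k/\Q_p}(\pi)$ is not a $q$-Weil integer with weight in an explicit
finite set, which contains $d/t$ for $1\le t\le d$.
He reduced this set in \cite{Oz2} and obtained uniform bounds for CM abelian varieties in \cite{Oz3}.
In \cite[Theorem 1.1]{Oz4}, stated in terms of Kummer-faithfulness, he replaced the norm by
products of distinct conjugates of $\pi$ when $k/\Q_p$ is Galois, and proved a partial converse.

These results concern Galois invariants. In the cyclotomic case much more is known.
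For a discrete Galois module $M$ over a field $L$, let $L(M)$ be the field cut out by $M$, and put
$$
\cH^j(L,M):=H^j(\Gal(L(M)/L),M).
$$
With $A_{\tor}:=A(\overline{K})_{\tor}$ we have $\cH^0(L,A_{\tor})=A(L)_{\tor}$.
A theorem of Coates, Sujatha and Wintenberger \cite[Theorem 1.5]{CSW}, motivated by
Euler characteristics in Iwasawa theory, shows that $\cH^j(K(\mu_{p^{\infty}}),A[p^{\infty}])$
is finite for {\it every} $j$ if $A$ has potential good reduction.
Dimabayao \cite{Di} treated some larger fields containing $\mu_{p^{\infty}}$.
This suggests the following.

\begin{question}
Given $k$ and $\pi$, for which $j$ is $\cH^j(Kk_{\pi},A_{\tor})$ finite for all $K$ and all $A/K$
with potential good reduction? When it is, is its order bounded as $A$ varies?
\end{question}

We answer both parts. Let $\Gamma_k$ be the set of $\Q_p$-embeddings of $k$ into $\Qpb$.
For $n=(n_{\sigma})\in \Z^{\Gamma_k}$, write $\pi^n:=\prod_{\sigma}\sigma(\pi)^{n_{\sigma}}$.
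Let $\nu(\pi)$ be the least integer $m\ge 0$ for which some $n\in \Z^{\Gamma_k}$ satisfies
\begin{itemize}
\item[(i)] $-m\le n_{\sigma}\le m+1$ for all $\sigma$,
\item[(ii)] $q^m\pi^n$ is a $q$-Weil integer of weight $2m+1$, and
\item[(iii)] $m=0$, or $n_{\sigma}<m$ for some $\sigma$.
\end{itemize}
If there is no such $m$, put $\nu(\pi)=\infty$.

\begin{theorem}
\label{main}
Let $j\ge 0$ be an integer.

\noindent
{\rm (1)} Suppose $j<\nu(\pi)$. For every $p$-adic field $K$ and every $g\ge 1$, there is a constant
$C=C(K,k,\pi,g,j)$ such that
$$
\#\cH^j(Kk_{\pi},A_{\tor})\le C
$$
for all $g$-dimensional abelian varieties $A/K$ with potential good reduction.

\noindent
{\rm (2)} Suppose $j\ge \nu(\pi)$. Then $\cH^j(Kk_{\pi},A_{\tor})$ is infinite
for some $p$-adic field $K$ and some abelian variety $A/K$ with good reduction.
\end{theorem}

To compare this with \cite{Oz1}, let $m$ and $n$ satisfy (i) and (ii), and put $t=\sum n_{\sigma}$.
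Then $\pi^n$ has weight one. Taking its norm from the Galois closure of $k$ to $\Q_p$,
we find that $t\ne 0$ and that $\Nr_{k/\Q_p}(\pi)$ is a $q$-Weil number of weight $d/t$.
If $m=0$, this norm is an algebraic integer and $1\le t\le d$.
So Ozeki's hypothesis implies $\nu(\pi)>0$, and his theorem is contained in the case $j=0$ of (1).
The same computation shows that $\nu(\pi)=\infty$ unless $\Nr_{k/\Q_p}(\pi)$ lies in a countable set.
In that case (1) applies in all degrees.

The equality $\nu(\pi)=0$ is condition (b) of \cite[Theorem 1.1]{Oz4}.
Our main concern is positive degree, where the answer is not determined by the answer in degree zero.
Already for $k=\Q_p$ with $p$ odd, $\nu(\pi)$ takes every value in $\{0,1,2,\dots,\infty\}$,
and condition (iii) cannot be omitted (Remark \ref{examples}).
In degree one, the hypothesis on the reduction cannot be dropped for any $\pi$ (Remark \ref{bad}).

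The uniform bound holds for \'etale cohomology in general.
The numbers $\nu(a,b;c)$ below are introduced in Definition \ref{def:nu}.
They depend on $\pi$, and $\nu(0,1;1)=\nu(\pi)$.

\begin{theorem}
\label{main:var}
Fix integers $i\ge 1$ and $r$ with $i\ne 2r$.
Consider a proper smooth variety $X$ with potential good reduction over a $p$-adic field $K$,
a subquotient $V$ of the Galois representation $H^i_{\aet}(X_{\overline{K}},\Q_p(r))$,
and a Galois stable lattice $T\subset V$.

\noindent
{\rm (1)} If $j<\nu(r-i,r;i)$, then $\cH^j(Kk_{\pi},V/T)$ is finite.
If moreover $X$ has good reduction over $K$, its order is bounded in terms of
$K,k,\pi,i,r,j$ and the $i$-th Betti number of $X$.

\noindent
{\rm (2)} If $j\ge \nu(r-i,r;1)$, then $\cH^j(Kk_{\pi},V/T)$ is infinite for some $(K,X,V,T)$.

\noindent
{\rm (3)} The groups $\cH^j(Kk_{\pi},V/T)$ are finite for all $j$ and all $(K,X,V,T)$ if and only if
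no $\pi^n$ with $n\in\Z^{\Gamma_k}$ is both a $q$-Weil number of weight $2r-i$ and integral over $\Z[1/p]$.
\end{theorem}

For $(k,\pi)=(\Q_p,p)$, the condition in (3) says that $i$ is odd.
Thus (1) gives a uniform version of the theorem of \cite{CSW} over $K(\mu_{p^{\infty}})$.
Two points remain open. Our constants come from a compactness argument and are not effective.
Also, for $i\ge 2$ we do not decide the finitely many degrees with $\nu(r-i,r;i)\le j<\nu(r-i,r;1)$.

The use of Frobenius weights to kill Lie algebra cohomology comes from \cite{CSW},
and the reduction to products of conjugates of the Lubin-Tate character comes from \cite{Oz1}.
We add three things. First, a formula of Bloch and Kato forces positive Hodge-Tate weights on the
generators of the unipotent radical of a crystalline monodromy group. This is the origin of (iii).
Second, the Galois groups $\Gal(L(A_{\tor})/L)$ vary with $A$, so we let their Lie lattices degenerate
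together with the representations, and use the integral Lazard isomorphism of Huber, Kings and
Naumann \cite{HKN}. Third, for the converse we place prescribed extensions of characters inside
a Tate module. This uses Honda-Tate and Serre-Tate theory, in the spirit of Volkov \cite{Vo}.

\vspace{5mm}
\noindent
{\bf Notation :}
All $p$-adic fields lie in $\Qpb$, whose valuation is written $v$.
For a $p$-adic field $F$, the symbols $G_F$, $\cO_F$, $q_F=p^{f_F}$ and $F_0$ denote its absolute Galois group,
its ring of integers, the order of its residue field and its maximal absolutely unramified subfield.
We put $\Gamma_F=\Hom_{\Q_p\text{-alg}}(F,\Qpb)$.
A {\it $q$-Weil number of weight $w$} is an element of $\Qpb$, algebraic over $\Q$,
all of whose complex conjugates have absolute value $q^{w/2}$.
It is a {\it $q$-Weil integer} if it is also integral over $\Z$.
The cyclotomic character is $\varepsilon$, and it has Hodge-Tate weight $1$.
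We put $\bp=p$ for odd $p$ and $\bp=4$ for $p=2$. Cohomology of profinite groups is continuous.

\section{Proofs of main theorems}

In this section $L$ always stands for $Kk_{\pi}$, so that $L$ grows when we enlarge $K$.
By enlarging $K$ we mean replacing it by a finite extension.
Representations have coefficients in $\Q_p$ or $\Qpb$.
If $W$ is a crystalline representation of $G_K$ defined over a $p$-adic field $E$,
then $D_{\cris}(W)=(B_{\cris}\otimes_{\Q_p} W)^{G_K}$ is free over $K_0\otimes_{\Q_p} E$.
The characteristic polynomial of $\varphi^{-f_K}$ on it has coefficients in $E$,
and we call its roots the {\it Frobenius eigenvalues} of $W$.
For example, $\varepsilon$ has Frobenius eigenvalue $q_K$.
For each $\tau\in\Gamma_K$, the representation $W$ has $\dim W$ Hodge-Tate weights at $\tau$.

\begin{definition}
Let $a\le b$ be integers. A representation of $G_K$ is {\it of type $[a,b]$} if it is crystalline,
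its Hodge-Tate weights lie in $[a,b]$, and $q_K^{-a}\alpha$ is a $q_K$-Weil integer of weight $b-a$
for each of its Frobenius eigenvalues $\alpha$.
\end{definition}

The type is preserved by taking subquotients and by enlarging $K$.
Types add under tensor product, and duality turns $[a,b]$ into $[-b,-a]$.
The trivial representation is of type $[-c,c]$ for all $c\ge 0$.

\begin{definition}
\label{def:nu}
We say that $n\in\Z^{\Gamma_k}$ is {\it of type $[a,b]$} if all $n_{\sigma}$ lie in $[a,b]$ and
$q^{-a}\pi^n$ is a $q$-Weil integer of weight $b-a$.
For integers $a<b$ and $c\ge 1$, let $\nu(a,b;c)$ be the least $m\ge 0$ for which there is an $n$
of type $[a-cm,b+cm]$ such that
$$
m=0\qquad\text{or}\qquad \min_{\sigma} n_{\sigma}<b+c(m-1).
$$
It is $\infty$ if there is no such $m$.
\end{definition}

Taking $m$ large, we see that $\nu(a,b;c)<\infty$ if and only if some $\pi^n$ is a $q$-Weil number of
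weight $a+b$ which is integral over $\Z[1/p]$. This condition does not involve $c$.

The results of the Introduction will follow from the next two theorems.

\begin{theorem}
\label{bound}
Fix $K$, integers $a<b$ and $B\ge 1$, a finite set $\Omega\subset\Qpb^{\times}$, and $j<\nu(a,b;b-a)$.
Let $V$ run over the $\Q_p$-representations of $G_K$ of type $[a,b]$ and of dimension at most $B$
whose Frobenius eigenvalues lie in $\Omega$. Let $T$ run over the stable lattices in $V$.
Then the groups $\cH^j(L,V/T)$ are finite of bounded order.
\end{theorem}

\begin{theorem}
\label{construct}
Let $a<b$ be integers, $i=b-a$ and $j\ge\nu(a,b;1)$. There exist a $p$-adic field $K\supset k$ and an abelian
variety $A/K$ with good reduction and $\dim A>i$ such that
$$
H^j\bigl(\Gal(L(A[p^{\infty}])/L),\,({\textstyle\bigwedge^i}V_p(A))(a)\bigr)\ne 0
$$
and $L(A[p^{\infty}])$ contains the unramified $\Z_p$-extension of $L$.
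\end{theorem}

We record the standard facts used in both proofs.

\smallskip
\noindent
(A) {\it Characters} (\cite[Proposition B.4]{Con}).
Send a crystalline character $\psi\colon G_K\to\Qpb^{\times}$ to its Hodge-Tate weights
$(n_{\tau})\in\Z^{\Gamma_K}$ and its Frobenius eigenvalue $\alpha$.
This is a group isomorphism onto the group of pairs satisfying
$$
v(\alpha)/v(q_K)=[K:\Q_p]^{-1}\textstyle\sum_{\tau} n_{\tau}.
$$
Through the Artin map, $\psi$ is given on $\cO_K^{\times}$ by $u\mapsto\prod\tau(u)^{-n_{\tau}}$.
Let $\chi\colon G_k\to\cO_k^{\times}$ be the Lubin-Tate character of $\pi$, and put
$\chi^n=\prod_{\sigma}(\sigma\circ\chi)^{n_{\sigma}}$ for $n\in\Z^{\Gamma_k}$.
If $K\supset k$, then $\chi^n|_{G_K}$ has weight $n_{\tau|_k}$ at $\tau$ and eigenvalue $(\pi^n)^{f_K/f_k}$.
Hence it is of type $[a,b]$ exactly when $n$ is.

\smallskip
\noindent
(B) {\it Extensions} (\cite[Corollary 3.8.4]{BK}).
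Let $W$ be a crystalline $\Qpb$-representation, and let $h^+(W)$ be the number of its positive Hodge-Tate weights,
counted over all $\tau$. The space $H^1_f(K,W)$ of crystalline extensions of $\Qpb$ by $W$
has dimension $h^+(W)+\dim W^{G_K}$.
The subspace $H^1_e(K,W)$ of those whose $D_{\cris}$ splits as a $\varphi$-module has codimension
$\dim D_{\cris}(W)^{\varphi=1}\le\dim W$.

\smallskip
\noindent
(C) {\it Monodromy groups.}
Suppose $K\supset k$. Given a $\Q_p$-representation of $G_K$, let $\fg\supset\fh$ be the Lie algebras of the
images of $G_K$ and $G_L$, and let $\bG$ be the Zariski closure of the image of $G_K$.
Then $\Lie\bG$ is the algebraic hull of $\fg$. By \cite[Corollary 7.9]{Bo}, and since $L/K$ is abelian,
$$
[\Lie\bG,\Lie\bG]=[\fg,\fg]\subset\fh .
$$

\noindent
(D) {\it Orders of cohomology groups.}
If $G'$ is an open normal subgroup of index $e$ in a profinite group $G$ and $M$ is a discrete $G$-module,
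the Hochschild-Serre spectral sequence gives
\begin{equation}
\label{HS}
\#H^j(G,M)\le\prod_{0\le l\le j}\bigl(\#H^l(G',M)\bigr)^{e^{j-l}}.
\end{equation}
If a compact $p$-adic Lie group $G$ acts on a lattice $T\subset V$, then the $\Z_p$-modules $H^j(G,T)$ are finitely
generated, $H^j(G,V)=H^j(G,T)[1/p]$, and there is an exact sequence
\begin{equation}
\label{UC}
0\to H^j(G,T)\otimes\Q_p/\Z_p\to H^j(G,V/T)\to H^{j+1}(G,T)_{\tor}\to 0.
\end{equation}
So $H^j(G,V/T)$ is finite if and only if $H^j(G,V)=0$.

\subsection{Proof of Theorem \ref{bound}}

We first prove a vanishing theorem for Lie algebras. It needs two lemmas.
The first is a form of \cite[Lemma 2.5]{Oz1} in which $k/\Q_p$ need not be Galois.

\begin{lemma}
\label{LTchar}
Suppose $K\supset k$. If $\psi$ is a crystalline character of $G_K$ and $\psi(G_L)$ is finite,
then $\psi\chi^{-n}$ has finite order for some $n\in\Z^{\Gamma_k}$.
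\end{lemma}

\begin{proof}
Let $(n_{\tau})$ be the Hodge-Tate weights of $\psi$.
Units of $K$ with norm $1$ to $k$ act trivially on $L$, so $\psi$ sends them to roots of unity.
Taking logarithms, we see that the $\Q_p$-linear map $\sum n_{\tau}\tau\colon K\to\Qpb$ kills the kernel of
$\mathrm{Tr}_{K/k}$. It therefore equals $\sum_{\sigma}n_{\sigma}\,\sigma\circ\mathrm{Tr}_{K/k}$ for some
$n_{\sigma}\in\Qpb$. Linear independence of the $\tau$ gives $n_{\tau}=n_{\tau|_k}$.
Thus $n\in\Z^{\Gamma_k}$ and $\psi\chi^{-n}$ is unramified.
This character has finite image on $G_L$, and $L$ has finite residue field. Hence it has finite order.
\end{proof}

For a module $V$ over a Lie algebra $\fn$, let $C^m(\fn,V)=\Hom(\bigwedge^m\fn,V)$, with differential
$\partial$, and let $Z^m(\fn,V)$ be the space of cocycles. Write $\iota_x$ for contraction with $x\in\fn$.

\begin{lemma}
\label{gen}
If a subspace $S$ generates $\fn$ as a Lie algebra and $m\ge 1$, then the map
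$$
Z^m(\fn,V)\to\Hom(S,C^{m-1}(\fn,V)),\qquad \omega\mapsto(x\mapsto\iota_x\omega)
$$
is injective.
\end{lemma}

\begin{proof}
Let $\omega$ be a cocycle with $\iota_x\omega=\iota_y\omega=0$. Cartan's formulas give
$x\cdot\omega=\partial\iota_x\omega+\iota_x\partial\omega=0$ and then
$\iota_{[x,y]}\omega=x\cdot\iota_y\omega-\iota_y(x\cdot\omega)=0$.
So the $x$ with $\iota_x\omega=0$ form a subalgebra. If it contains $S$, it is $\fn$, and $\omega=0$.
\end{proof}

\begin{proposition}
\label{vanish}
Suppose $K\supset k$. Let $\tilde V$ be a crystalline $\Q_p$-representation of $G_K$, with Lie algebras
$\fg\supset\fh$ as in {\rm (C)}. Assume that the adjoint representation $\fg$ is of type $[-c,c]$.
If $V\subset\tilde V$ is a subrepresentation of type $[a,b]$, then $H^j(\fh,V)=0$ for $j<\nu(a,b;c)$.
\end{proposition}

\begin{proof}
Enlarge $K$ so that $\bG$ is connected, and extend all scalars to $\Qpb$.
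Choose a Levi decomposition $\bG=\bM\ltimes\bU$ and put $\fu=\Lie\bU$.
Every algebraic representation of $\bG$ is a crystalline representation of $G_K$.
So is every algebraic representation of $\bM$, through $\bG\to\bM$.
Restricting a representation from $\bG$ to $\bM$ amounts to semisimplifying it.
This changes neither its Hodge-Tate weights nor its Frobenius eigenvalues.

We begin by finding generators of $\fu$. Let $W$ be an irreducible representation of $\bM$.
A non-zero $\bM$-map $f\colon\fu/[\fu,\fu]\to W$ defines an algebraic cocycle $uy\mapsto f(\log u)$ on $\bG$,
where $u\in\bU$ and $y\in\bM$. It is not a coboundary, because $\bU$ acts trivially on $W$.
By Zariski density it is not a coboundary on $G_K$ either. Thus
$$
\Hom_{\bM}(\fu/[\fu,\fu],W)\hookrightarrow H^1_f(K,W).
$$
By (B), every constituent of $\fu/[\fu,\fu]$ has a positive Hodge-Tate weight,
apart from at most one copy of the trivial representation.
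Let $S$ be the sum of all irreducible $\bM$-submodules of $\fu$ which have a positive Hodge-Tate weight,
and let $\fn$ be the subalgebra generated by $S$.
As $\fu$ is nilpotent, it is generated by $S$ and one element $z\in\fu^{\bM}$, possibly zero.
The map $\mathrm{ad}\,z$ is $\bM$-equivariant, so it preserves $S$.
Hence $\fu=\fn+\Qpb z$, and $\fn$ is an ideal of $\Lie\bG$ with reductive quotient.
Since $S=[\Lie\bM,S]$, fact (C) shows that $\fn\subset\fh$.
In particular, $\fn$ is of type $[-c,c]$. Also $\fh/\fn$ is reductive, being an ideal of $(\Lie\bG)/\fn$.

Now suppose $H^j(\fh,V)\ne0$.
A non-trivial irreducible finite dimensional module over a reductive Lie algebra has no cohomology.
By the Hochschild-Serre spectral sequence, there is thus an $m\le j$ such that $H^m(\fn,V)$ has a trivial
constituent as an $\fh$-module.
Irreducible representations of $\bG$ stay irreducible under $\fh$, because $\fh\supset[\Lie\bM,\Lie\bM]$.
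So the $\bG$-module $H^m(\fn,V)$ has a one-dimensional constituent $\psi$ killed by $\fh$.
By Lemma \ref{LTchar}, $\psi$ equals some $\chi^n$ up to a character of finite order.
Since $\psi$ is a subquotient of $C^m(\fn,V)$, this $n$ is of type $[a-cm,b+cm]$.

If $m\ge1$, then $\psi$ embeds in $Z^m(\fn,V)$ as an $\bM$-module.
Lemma \ref{gen} then gives an irreducible $W\subset S$ and an $\bM$-embedding
$W\otimes\psi\hookrightarrow C^{m-1}(\fn,V)$.
The Hodge-Tate weights of the target are at most $b+c(m-1)$.
At an embedding $\tau$ where $W$ has a positive weight, we get $n_{\tau|_k}<b+c(m-1)$.
In all cases $\nu(a,b;c)\le m\le j$.
\end{proof}

We shall apply this proposition to a limit of representations.

\begin{lemma}
\label{limit}
Let $\rho_s\colon G_K\to GL_e(\Z_p)$ be representations of type $[a,b]$ whose Frobenius eigenvalues
lie in a fixed finite set. If they converge uniformly to $\rho$, then $\rho$ is of type $[a,b]$.
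\end{lemma}

\begin{proof}
After twisting we may assume $a=0$. We may also assume $\rho_s\equiv\rho\bmod p$.
Let $R$ be the universal framed deformation ring of $\rho\bmod p$.
The maps $x_s,x\colon R[1/p]\to\Q_p$ attached to $\rho_s,\rho$ satisfy $x_s(f)\to x(f)$ for all $f$.
We use Kisin's theorem \cite[Theorem 2.5.5]{Ki2}. It gives a quotient $R'$ of $R[1/p]$ whose points are exactly
the semi-stable lifts with weights in $[0,b]$.
It also gives a finite projective $K_0\otimes_{\Q_p} R'$-module with operators $\varphi$ and $N$,
which specializes at each point to the contravariant $(\varphi,N)$-module of the lift.
By continuity, $x$ factors through $R'$ and $N$ vanishes at $x$.
Likewise, the characteristic polynomials of $\varphi^{f_K}$ at $x_s$ converge to the one at $x$.
They lie in a finite set, so they are eventually equal to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
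We bound all degrees up to $j$ together. By \eqref{HS}, we may then replace $K$ by a fixed finite Galois extension.
So assume $K\supset k$, and put $c=b-a$.

{\it Step 1: uniform groups.}
Let $G$ be the image of $G_K$ in $GL_{\Z_p}(T\oplus\cO_k)$, where the action on $\cO_k$ is by $\chi$.
The subgroup of elements congruent to $1$ modulo $\bp$ is a torsion free pro-$p$ group of rank at most $(B+d)^2$.
It has a characteristic open uniform subgroup of bounded index
\cite[Theorems 3.10, 4.5 and 5.2]{DDMS}.
The fixed field of that subgroup is a Galois extension of $K$ of bounded degree, and there are only finitely many such fields.
Treating them one at a time and using \eqref{HS}, we may restrict attention to those $T$ for which $G$ is uniform and
trivial modulo $\bp$.

Let $H\subset G$ be the image of $G_L$. It is the kernel of $\chi$ on $G$, and $H=\Gal(L(V/T)/L)$.
Every commutator in $G$ is a $\bp$-th power and $G/H$ is torsion free, so $H$ is uniform too.
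The logarithms of the elements of $G$ and $H$ form $\Z_p$-Lie algebras $\log G\supset\log H$.
The second is a direct summand of the first as a module, and $[\log G,\log G]\subset\bp\log G$.
We have a $G_K$-equivariant inclusion $(\log G)[1/p]\subset\End(V)\oplus k$, with trivial action on $k$.
So $(\log G)[1/p]$ is of type $[-c,c]$, with Frobenius eigenvalues in a fixed finite set.

By \cite[Theorem 3.3.3]{HKN}, if a uniform pro-$p$ group acts on a finite free $\Z_p$-module
and the action is trivial modulo $\bp$, then its cohomology is isomorphic, as a graded $\Z_p$-module, to that
of its $\Z_p$-Lie algebra. Thus $H^*(H,T)\simeq H^*(\log H,T)$.
By \eqref{UC} and its analogue for Lie algebras,
\begin{equation}
\label{Laz}
\#\cH^l(L,V/T)=\#H^l(\log H,V/T)\qquad\text{for all } l,
\end{equation}
where both sides may be infinite.

{\it Step 2: a limit.}
Suppose that the theorem fails. Then there are $m\le j$ and a sequence $T_s\subset V_s$, with groups
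$G_s\supset H_s$ as in Step 1, such that $\#\cH^m(L,V_s/T_s)\ge s$.
Passing to a subsequence and choosing bases, we identify $T_s$ and $\log G_s\supset\log H_s$ with fixed
$\Z_p$-modules $T_0$ and $\fg_0\supset\fh_0$.
The actions on $T_s$ and the adjoint actions give maps
$$
\rho_s\colon G_K\to GL(T_0)\times GL(\fg_0),\qquad
\theta_s\colon\fg_0\to\bp\End(T_0)\oplus\bp\End(\fg_0).
$$
For $g\in G_K$ and $x\in\fg_0$ they satisfy
\begin{equation}
\label{rel}
\begin{gathered}
\rho_s(G_K)=\exp\theta_s(\fg_0),\qquad \rho_s(G_L)=\exp\theta_s(\fh_0),\\
\theta_s(\rho_s(g)x)=\rho_s(g)\theta_s(x)\rho_s(g)^{-1}.
\end{gathered}
\end{equation}
There are only finitely many continuous homomorphisms from $G_K$ to a given finite group.
So, along a subsequence, $\rho_s\to\rho$ and $\theta_s\to\theta$ uniformly.
By compactness, \eqref{rel} holds for $\rho$ and $\theta$.
The second component of $\theta$ defines a Lie bracket on $\fg_0$ for which $\fh_0$ is an ideal.
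The first makes $T_0$ a module over this Lie algebra. From now on $\fg_0$, $\fh_0$ and $T_0$ carry these
limit structures and the action $\rho$. Note that $\theta$ need not be injective.

By Lemma \ref{limit}, $V_0:=T_0[1/p]$ is of type $[a,b]$ and $\fg_0[1/p]$ is of type $[-c,c]$.
Put $\tilde V=V_0\oplus\fg_0[1/p]$.
By \eqref{rel}, its Lie algebras in the sense of (C) are $\fg=\theta(\fg_0)[1/p]$ and $\fh=\theta(\fh_0)[1/p]$,
and $\fg$ is a $G_K$-quotient of $\fg_0[1/p]$.
Proposition \ref{vanish} gives $H^l(\fh,V_0)=0$ for $l\le j$.
The kernel $\mathfrak{z}$ of $\fh_0[1/p]\to\fh$ is central and acts trivially on $V_0$.
The spectral sequence
$$
H^l(\fh,V_0)\otimes{\textstyle\bigwedge^{l'}}\mathfrak{z}^{\vee}\Longrightarrow H^{l+l'}(\fh_0[1/p],V_0)
$$
therefore shows that $H^l(\fh_0[1/p],V_0)=0$ for $l\le j$.

{\it Step 3: return to the sequence.}
On the fixed graded module $C^{\bullet}=\Hom(\bigwedge^{\bullet}\fh_0,T_0)$, the differentials $\partial_s$
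defined by $\theta_s$ converge to the differential $\partial$ defined by $\theta$.
By Step 2, there are $e\ge0$ and a $\Z_p$-linear map $\eta$ of degree $-1$ with
$\partial\eta+\eta\partial=p^e$ in degrees at most $j$.
For large $s$ we have $\partial_s\equiv\partial\bmod p^{e+1}$.
Then $\partial_s\eta+\eta\partial_s=p^eu_s$ in these degrees, where $u_s\equiv1\bmod p$.
The automorphism $u_s$ commutes with $\partial_s\colon C^{m-1}\to C^m$.
So every $\partial_s$-cocycle $x\in C^m\otimes\Q_p/\Z_p$ satisfies $p^ex=\partial_s(u_s^{-1}\eta x)$.
Hence $H^m(\log H_s,V_s/T_s)$ is a subquotient of $C^m\otimes\Q_p/\Z_p$ killed by $p^e$.
Its order is at most $p^{e\cdot\mathrm{rank}\,C^m}$. By \eqref{Laz}, this contradicts the choice of the $T_s$.
\end{proof}

\subsection{Proof of Theorem \ref{construct}}

Fix an integer $D>0$ such that $-D$ is a square in $\Z_p^{\times}$.
The {\it slope} of $\alpha\in\Qpb^{\times}$ is $s(\alpha):=v(\alpha)/v(q_K)$.

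\begin{lemma}
\label{factor}
Let $\beta$ be a $q_K$-Weil integer of integral weight $w\ge1$, and let $s_1,\dots,s_w\in[0,1]\cap\Q$
have sum $s(\beta)$. Then $\beta=\beta_1\cdots\beta_w$, where $\beta_l$ is a $q_K$-Weil integer of weight one
and slope $s_l$.
\end{lemma}

\begin{proof}
The field $F=\Q(\beta,\sqrt{-D})\subset\Qpb$ is a CM field.
The prime $\mathfrak{p}$ of $F$ defined by $v$ differs from its complex conjugate $\bar{\mathfrak{p}}$,
since $p$ splits in $\Q(\sqrt{-D})$.
Let $x$ generate a positive power of $\mathfrak{p}$, and put $y=x/\bar x$.
Define $t_l\in\Q$ by $s(\beta)/w+t_ls(y)=s_l$. Then $\sum t_l=0$.
Choose a positive multiple $e$ of $w$ with all $et_l\in\Z$, and put $y_l=\beta^{e/w}y^{et_l}$.
We have $y_l\bar y_l=q_K^e$, and $y_l$ is integral outside $\mathfrak{p}$ and $\bar{\mathfrak{p}}$.
At these two primes its valuations are $s_l$ and $1-s_l$ times that of $q_K^e$.
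So $y_l$ is an algebraic integer. Let $\beta_l$ be an $e$-th root of $y_l$.
Then $\prod\beta_l$ is $\beta$ times a root of unity, which we absorb into $\beta_1$.
\end{proof}

Taking $\beta=q_K$, we see that every rational number in $[0,1]$ is the slope of a $q_K$-Weil integer of weight one.
Below, a {\it conjugate} of a $\Qpb$-representation is obtained by applying an element of $G_{\Q_p}$ to its coefficients.

\begin{lemma}
\label{realize}
Let $W$ be a $\Qpb$-representation of $G_K$ of type $[0,1]$ such that $\varphi^{f_K}$ is semisimple on $D_{\cris}(W)$.
After enlarging $K$, there is an abelian variety $A/K$ with good reduction such that
$V_p(A)\otimes\Qpb$ is the direct sum of $W$, some conjugates of $W$ and of $W^{\vee}(1)$, and some characters.
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of $K$. By Honda-Tate theory \cite{Ta}, there is an abelian variety $X/\kappa$
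whose Frobenius polynomial $P$ has all Frobenius eigenvalues of $W$ among its roots, with multiplicity.
Enlarge $K$, and base change $X$, so that the slopes of the roots of $P$ lie in $[K:\Q_p]^{-1}\Z$.
By (A), each root is then the eigenvalue of a character of type $[0,1]$.
Adding such characters to $W$, we get a representation whose Frobenius eigenvalues are exactly the roots of $P$.
Choose a model of it over a $p$-adic field $E$, and let $W_0$ be the underlying $\Q_p$-representation.
Replace $X$ by $X^{[E:\Q_p]}$. Then $W_0$ and $X$ have the same Frobenius eigenvalues.

A crystalline representation with weights in $\{0,1\}$ comes from a $p$-divisible group \cite[Theorem 0.3]{Ki1}.
So $W_0=V_p(\cG)$ for a $p$-divisible group $\cG$ over $\cO_K$.
An isocrystal over $\kappa$ on which $\varphi^{f_K}$ is semisimple is determined by the characteristic polynomial of
$\varphi^{f_K}$. Indeed, the quotient of the twisted ring $K_0[\varphi^{\pm1}]$ by a maximal ideal of its center
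$\Q_p[\varphi^{\pm f_K}]$ is a simple algebra. Hence $\cG_{\kappa}$ is isogenous to $X[p^{\infty}]$.

It remains to make a polarization lift. Let $\lambda$ be a polarization of $X$, and give $X^2$ the
polarization $\mu=\mathrm{diag}(\lambda,D\lambda)$. The form $x^2+Dy^2$ is hyperbolic over $\Q_p$.
So, up to isogeny, $X^2[p^{\infty}]$ is the product of two isotropic copies of $X[p^{\infty}]$,
and $\mu$ identifies the second with the dual of the first.
Thus there is an isogeny $\cG_{\kappa}\times\cG_{\kappa}^{\vee}\to X^2[p^{\infty}]$ which pulls $\mu$ back to
a power of $p$ times the standard alternating self-duality.
It comes from an isogeny of abelian varieties $Y\to X^2$ with $Y[p^{\infty}]=\cG_{\kappa}\times\cG_{\kappa}^{\vee}$.
The pull-back of $\mu$ is a polarization of $Y$, and the map it induces on $Y[p^{\infty}]$ lifts to $\cG\times\cG^{\vee}$.
By the Serre-Tate theorem \cite[Theorem 1.2.1]{Ka} and Grothendieck's existence theorem, $Y$ lifts to an abelian scheme
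over $\cO_K$ with $p$-divisible group $\cG\times\cG^{\vee}$.
Its generic fiber $A$ has $V_p(A)=W_0\oplus W_0^{\vee}(1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{construct}]
Put $m=\nu(a,b;1)\le j$ and $w=i+2m$, and take $n$ as in Definition \ref{def:nu}.
The integers $n'_{\sigma}=n_{\sigma}+m-a$ lie in $[0,w]$.
If $m\ge1$, then $n'_{\sigma_0}\le w-2$ for some $\sigma_0$.

{\it Step 1: characters.}
Choose $K\supset k$ with $[K:k]>j$, and distinct $\tau_1,\dots,\tau_m\in\Gamma_K$ above $\sigma_0$.
We can choose $e_{l,\tau}\in\{0,1\}$, for $1\le l\le w$ and $\tau\in\Gamma_K$, such that
$$
\sum_{l=1}^w e_{l,\tau}=n'_{\tau|_k}\quad(\tau\in\Gamma_K),\qquad
e_{i+2l-1,\tau_l}=e_{i+2l,\tau_l}=0\quad(1\le l\le m).
$$
The character $\chi^n\varepsilon^{m-a}$ is of type $[0,w]$.
Apply Lemma \ref{factor} to its eigenvalue, with $s_l=[K:\Q_p]^{-1}\sum_{\tau}e_{l,\tau}$.
By (A), we get $\chi^n\varepsilon^{m-a}=\psi_1\cdots\psi_w$, where $\psi_l$ is of type $[0,1]$
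and has weights $(e_{l,\tau})_{\tau}$. Put
$$
\psi=\varepsilon^a\psi_1\cdots\psi_i,\qquad
\gamma_l=\varepsilon\,(\psi_{i+2l-1}\psi_{i+2l})^{-1}\quad(1\le l\le m).
$$
Then $\gamma_l$ has Hodge-Tate weight $1$ at $\tau_l$, and
\begin{equation}
\label{prod}
\psi\,(\gamma_1\cdots\gamma_m)^{-1}=\chi^n.
\end{equation}
Choose two more characters $\xi_0,\xi_1$ of type $[0,1]$. We take $\xi_0$ unramified,
and $\xi_1$ of Hodge-Tate weight $1$ at exactly one embedding.
The character $\xi_0$ has infinite order, since its eigenvalue has weight one.
The character $\xi_1$ is injective on $\cO_K^{\times}$, so the $p$-adic Lie group $\xi_1(G_L)$ has dimension at least
$[K:\Q_p]-d\ge j$. This dimension does not change when we enlarge $K$.

{\it Step 2: the abelian variety.}
Enlarge $K$ so that $h^+(\gamma_l)>m$ for all $l$, and so that any two $\gamma_l$ which agree on an open subgroup are equal.
By (B), we can choose classes $x_l\in H^1_e(K,\gamma_l)$ such that those belonging to the same character are linearly
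independent. They remain so over finite extensions of $K$.
Let $W_l$ be the extension of $\psi_{i+2l}$ by $\gamma_l\psi_{i+2l}=\varepsilon\psi_{i+2l-1}^{-1}$ with class $x_l$.
It is of type $[0,1]$, and its $\varphi$-module is split. So Lemma \ref{realize} applies to
$$
W=\psi_1\oplus\cdots\oplus\psi_i\oplus\xi_0\oplus\xi_1\oplus W_1\oplus\cdots\oplus W_m
$$
and gives an abelian variety $A$. By its construction, $\dim A\ge\dim W>i$.
Because of $\xi_0$, the field $L(A[p^{\infty}])$ contains the unramified $\Z_p$-extension of $L$.

{\it Step 3: a cohomology class.}
Let $\fg,\fh,\bG$ be attached to $V_p(A)$ as in (C).
Enlarge $K$ so that $\bG$ is connected, and extend scalars to $\Qpb$.
By Lemma \ref{realize}, $\bG$ lies in a product of copies of $\mathbb{G}_m$ and of Borel subgroups of $GL_2$.
So $\bG=\bT\ltimes\bU$, where $\bT$ is a torus and $\bU$ is commutative and unipotent.
The weights of $\bT$ on $\fu=\Lie\bU$ are conjugates of the $\gamma_l$, and are therefore non-trivial.
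By (C), $\fu=[\fg,\fg]\subset\fh$. Hence $\fh=\ft\ltimes\fu$ with $\ft=\fh\cap\Lie\bT$.
The surjection from $\fh$ to $\Lie(\xi_1(G_L))\otimes_{\Q_p}\Qpb$ kills $[\fg,\fg]$, so $\dim\ft\ge j$.

The class $x_l$ is represented by an algebraic cocycle on $\bG$.
Its restriction to $\bU$ gives a linear form $f_l\in\fu^{\vee}$ of $\bT$-weight $\gamma_l^{-1}$.
An algebraic cocycle which vanishes on $\bU$ comes from $\bT$, and so is a coboundary.
By the choice of the $x_l$, the forms $f_1,\dots,f_m$ are thus linearly independent.
Choose independent $t_1,\dots,t_{j-m}\in\ft^{\vee}$ and a basis vector $y$ of $\psi$. Then
$$
\omega=f_1\wedge\cdots\wedge f_m\wedge t_1\wedge\cdots\wedge t_{j-m}\otimes y\in C^j(\fh,\psi)
$$
is non-zero. By \eqref{prod} it is $\ft$-invariant, because $\chi^n$ is trivial on $G_L$.

The algebra $\ft$ acts semisimply on $C^{\bullet}(\fh,\psi)$, so the $\ft$-invariants form a direct summand of this complex.
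The algebra $\fu$ is commutative and kills $\psi$. So on cochains of $\ft$-weight $\mu\in\ft^{\vee}$, the differential
is exterior multiplication by $\mu$. In particular, it is zero on the invariants.
Hence $\omega$ gives a non-zero class in $H^j(\fh,\psi)$.

Finally, $\psi$ is a direct summand of $V\otimes\Qpb$, where $V=(\bigwedge^iV_p(A))(a)$. So $H^j(\fh,V)\ne0$.
By Lazard's theorem \cite[V.2.4.10]{La}, $H^j(H',V)\ne0$ for all sufficiently small open subgroups $H'$ of
$\Gal(L(A[p^{\infty}])/L)$. We enlarge $K$ once more to conclude.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{main:var}}

\begin{proof}[Proof of Theorem \ref{main:var}]
(1) By \eqref{HS}, it is enough to treat $X$ with good reduction over $K$.
Then $H^i_{\aet}(X_{\overline{K}},\Q_p)$ is crystalline with Hodge-Tate weights in $[-i,0]$,
and its $D_{\cris}$ is the crystalline cohomology of the special fiber \cite{Fa}.
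On the latter, the characteristic polynomial of $\varphi^{f_K}$ has coefficients in $\Z$, and its roots are
$q_K$-Weil integers of weight $i$ (\cite{De}, \cite{KM}, \cite{CLS}; see the proof of \cite[Theorem 1.2]{Oz1}).
There are only finitely many such polynomials of a given degree.
So $V$ is of type $[r-i,r]$, and its Frobenius eigenvalues lie in a finite set determined by $K,i,r$ and the Betti number.
Now apply Theorem \ref{bound}.

(2) Take $A$ from Theorem \ref{construct} with $[a,b]=[r-i,r]$.
A polarization identifies $V=H^i_{\aet}(A_{\overline{K}},\Q_p(r))$ with $(\bigwedge^iV_p(A))(a)$.
The simple Lie algebra $\mathfrak{sp}(V_p(A))$ acts non-trivially on $V$, since $0<i<2\dim A$.
A homothety $t\in GSp(V_p(A))$ acts by $t^{2r-i}$, and $2r-i\ne0$.
So $\Gal(L(A[p^{\infty}])/L)$ acts on $V$ with finite kernel. Dividing by this kernel does not change
cohomology with coefficients in $V$. By (D), $\cH^j(L,V/T)$ is infinite.

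(3) This follows from (1), (2) and the observation after Definition \ref{def:nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $A\ne0$ with good reduction over $K$, put
$$
J=\Gal(L(A_{\tor})/L),\qquad H=\Gal(L(A[p^{\infty}])/L).
$$
Let $A'$ be the prime-to-$p$ part of $A_{\tor}$. It is unramified, and by the Weil pairing it cuts out
the maximal unramified extension of $L$. This extension has Galois group $\hat{\Z}$.
So $J$ embeds in $H\times\hat{\Z}$ and surjects onto both factors.
The kernel $Z$ of $J\to H$ is central, is a closed subgroup of $\hat{\Z}$, and acts trivially on $A[p^{\infty}]$.

(1) If $A$ has potential good reduction, it has good reduction over $K(A[15p])$ \cite[\S 2]{ST}.
For given $K$ and $g$ there are only finitely many such fields.
By \eqref{HS}, we may therefore assume that $A$ has good reduction and that $H$ is a pro-$p$ group.

The kernel of $J\to\hat{\Z}$ is then pro-$p$, so $H^j(J,A')=H^j(\hat{\Z},A')$.
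This vanishes for $j\ge1$, because Frobenius minus one is an isogeny of the reduction of $A$.
For $j=0$ its order is at most $(1+\sqrt{q_L})^{2g}$, where $q_L$ is the order of the residue field of $L$.

The $H$-module $H^l(Z,A[p^{\infty}])$ is $A[p^{\infty}]$ or $0$ for $l\le1$, and is $0$ for $l\ge2$. Hence
$$
\#H^j(J,A[p^{\infty}])\le\#H^j(H,A[p^{\infty}])\cdot\#H^{j-1}(H,A[p^{\infty}]).
$$
Since $V_p(A)\simeq H^1_{\aet}(A_{\overline{K}},\Q_p(1))$, Theorem \ref{main:var} (1) with $i=r=1$
bounds the right hand side.

(2) Take $A$ from Theorem \ref{construct} with $[a,b]=[0,1]$.
As $L(A[p^{\infty}])$ contains the unramified $\Z_p$-extension of $L$, the order of $Z$ is prime to $p$.
So $H^j(J,A[p^{\infty}])=H^j(H,A[p^{\infty}])$.
This group is infinite by (D), and it is a direct summand of $\cH^j(L,A_{\tor})$.
\end{proof}

\begin{remark}
\label{examples}
Let $k=\Q_p$ with $p$ odd. Let $\varpi,\varpi'\in p\Z_p^{\times}$ be the non-unit roots of $x^2-x+p$ and $x^2-2x+p$.
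They are $p$-Weil integers of weight one. They generate different quadratic fields, because
$(4p-1)(p-1)$ lies strictly between $(2p-2)^2$ and $(2p-1)^2$.

For $m\ge0$, the uniformizer $\pi_m=\varpi(\varpi/\varpi')^m$ has weight one, so only $n=1$ can satisfy condition (ii).
Its valuations at the four primes of $\Q(\varpi,\varpi')$ above $p$ are $1,0,m+1$ and $-m$.
Hence $\nu(\pi_m)=m$ for $m\ne1$, whereas $\nu(\pi_1)=2$ because of condition (iii).
The uniformizer $\pi=\varpi^3/p^2$ has weight $-1$, and $p\pi^{-1}=(p/\varpi)^3$ is an algebraic integer. So $\nu(\pi)=1$.
For this $\pi$ the hypothesis of \cite[Theorem 1.1]{Oz1} holds, and yet $\cH^1$ can be infinite.
Finally, $\nu(p)=\infty$.
\end{remark}

\begin{remark}
\label{bad}
For every $k$ and $\pi$, there is a semi-stable $A$ with $\cH^1(L,A_{\tor})$ infinite.
By Theorem \ref{main} (2), we may assume $\nu(\pi)>0$.
Take $K\supset k$, an elliptic curve $E/K$ with good reduction, and $P\in E(K)$ of infinite order.
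Uniformization \cite[Chapter III]{FC} gives a semi-stable abelian surface $A_1$ with abelian part $E$ whose period lattice
is generated by a point above $P$. The Kummer extension of $\Q_p$ by $V_p(E)$ attached to $P$ is a quotient of $V_p(A_1)$.
Its class is non-zero on $G_K$. It stays non-zero on $G_L$, because $V_p(E)^{G_L}=0$ by Theorem \ref{main} (1).
For $A=A_1\times E$, it gives a non-zero element of $H^1(\Gal(L(A_{\tor})/L),V_p(A))$.
\end{remark}

\end{document}
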